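\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal{L}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[The price of ill-conditioning in stochastic approximation]
{A stochastic Newton-type algorithm and the price of ill-conditioning in
stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stochastic Newton algorithms are meant to protect recursive estimation against
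ill-conditioning. We study how far this is possible when only noisy gradients
of variance $\sigma^2$ are observed. We propose a recursive algorithm, based on
Riccati updates and using no Hessian, which minimizes any $L$-Lipschitz convex
function on $\dR^d$ to accuracy $\varepsilon$, from initial distance $R$, with
$O(\sigma^2R^2/\varepsilon^2+d^2\log^2(2d+dL/\sigma))$ observations. The first
term is the statistical optimum, so that conditioning only has an additive and
logarithmic cost. The result extends to Robbins--Monro problems without a
potential, and it yields asymptotic efficiency together with its analogue for
singular and constrained problems. We also prove that the additive term cannot
be nearly linear in $d$, as it is without noise. The exponent of $d$ is at
least $3/2$ for Robbins--Monro problems and at least $8/7$ for convex
minimization.
\end{abstract}
\maketitle

\section{Introduction}

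Stochastic approximation \cite{RM} is the basic tool for estimating a parameter
from a stream of data, in statistics, control and machine learning. The
parameter $\theta\in\dR^d$ is a zero of a mean field $F$ which is only observed
through noise. A \emph{call} at a point $h$ returns a random vector $Z$ with
$$
\dE[Z]=F(h) \qquad\text{and}\qquad \dE\bigl[\|Z-F(h)\|^2\bigr]\le\sigma^2 .
$$
In the main example, $F$ is a gradient or a subgradient of a convex function $G$
with minimizer $\theta$.

The stochastic gradient algorithm and its averaged version \cite{PJ} take the
same step in every direction, and they are slow when $G$ is much steeper in some
directions than in others. For logistic regression, Bercu, Godichon and Portier
\cite{BGP} replaced the step by the inverse of a matrix updated through
Riccati's formula. They proved that a truncated form of this stochastic Newton
algorithm is asymptotically efficient, and they observed large gains on an
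ill-conditioned example. However, the averaged gradient algorithm has the same
limit law, so that limit theorems do not account for such gains. The underlying
question concerns a finite horizon: can a recursive algorithm reach the
statistical accuracy after a number of observations which hardly depends on the
conditioning?

Suppose that $G$ is $L$-Lipschitz, that $\theta$ is within distance $R$ of the
initial point, and that we seek $h$ with $G(h)-G(\theta)\le\varepsilon$. An order
of $\sigma^2R^2/\varepsilon^2$ calls is necessary \cite{NY}. Known methods are of
two kinds. Gradient methods attain this term, but they pay a power of the
steepness. They need $(\sigma^2+L^2)R^2/\varepsilon^2$ calls in general, and
$\sigma^2R^2/\varepsilon^2+R\sqrt{M/\varepsilon}$ calls when $\nabla G$ is
$M$-Lipschitz \cite{Lan}. Cutting plane methods depend on $L$ only through its
logarithm, but they multiply the statistical term by the dimension. They need
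$d\sigma^2R^2/\varepsilon^2+d$ calls up to logarithms, see \cite{SZ,MOSZ}.
Marsden, O'Carroll, Sidford and Zhang \cite{MOSZ} removed the factor $d$ when the
noise is spread evenly over all directions. They left open whether
\begin{equation}\label{question}
\sigma^2R^2/\varepsilon^2+d
\end{equation}
calls suffice, up to logarithms, under a mere bound on the variance.

We propose an algorithm of the form
\begin{align*}
\theta_{n+1}&=\theta_n-\gamma R\,S_n^{-1}U_n,\\
S_{n+1}&=S_n+\frac{\alpha\gamma}{2}\bigl(U_nW_n^T+W_nU_n^T\bigr),
\end{align*}
where $U_n$ and $W_n$ are two independent observations of $F(\theta_n)$, divided
by a common scale. Thanks to this cross product, the noise contributes nothing to
the drift of $S_n$, which only grows along the mean field. We prove that
$$
O\Bigl(\frac{\sigma^2R^2}{\varepsilon^2}
+d^2\log^2\Bigl(2d+\frac{dL}{\sigma}\Bigr)\Bigr)
$$
calls suffice, with $O(d^2)$ operations each. The first term carries no dimension
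and no logarithm, and neither smoothness nor strong convexity is required. We are
not aware of an earlier bound of this form, with any power of $d$ in the second
term. We also prove that \eqref{question} is impossible. Hence the cost of noise
and the cost of ill-conditioning do not simply add up: they interact over a period
which is longer than $d$ by a power of $d$, and which is at most $d^2$ up to
logarithms.

The algorithm is related to Shor's space dilation \cite{Shor} and to the online
Newton step \cite{HAK}, from which we borrow the log-determinant argument. A
normalized rank-one update was recently used in \cite{Cai} for inverse
optimization and convex minimization. Estimating a square by a product of
independent copies is the double sampling of \cite{Baird}. Our corollaries combine
the new algorithm with three known devices: the median selection of \cite{NY},
recursive regularization \cite{AZ,DD,CL}, and the control variate of \cite{FGKS}.
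One of our lower bounds uses the chain of affine functions of Nemirovski
\cite{Nem} as a component.

Section \ref{secframe} lists the assumptions and Section \ref{secalgo} defines the
algorithm. The results are stated in Section \ref{secmain} and illustrated in
Section \ref{secex}. Their proofs occupy Sections \ref{secrates} to
\ref{seclower}.

\section{Framework}\label{secframe}

We write $\cB(h,r)$ for the closed Euclidean ball, $\|\cdot\|_F$ for the Frobenius
norm, and $\preceq$ for the order of symmetric matrices. The letters $c$ and $C$
stand for positive absolute constants which may change from line to line. Given
the past, the law of the answer $Z$ to a call at $h$ depends only on $h$, in a
measurable way. A point $\theta_0$ and positive numbers $R,\sigma,L$ are known.
Our two basic assumptions are the following.
\begin{itemize}
\item[\textbf{(A1)}] We have $\|\theta_0-\theta\|\le R$ and, for all
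$h\in\cB(\theta,5R)$,
$$
\dE[Z]=F(h),\qquad \dE\bigl[\|Z-F(h)\|^2\bigr]\le\sigma^2,\qquad \|F(h)\|\le L .
$$
\item[\textbf{(A2)}] For all $h\in\cB(\theta,5R)$, we have
$\langle F(h),h-\theta\rangle\ge0$.
\end{itemize}
Assumption \textbf{(A2)} is the classical sign condition of stochastic
approximation. The field need not be continuous, nor a gradient. Some results use
its strong form: for a known $\mu>0$ and all $h\in\cB(\theta,5R)$,
\begin{equation}\label{strong}
\langle F(h),h-\theta\rangle\ge\mu\|h-\theta\|^2 .
\end{equation}
Others use monotonicity, which also implies \textbf{(A2)}.
\begin{itemize}
\item[\textbf{(A3)}] There is a maximal monotone operator $\cA$ on $\dR^d$ such
that $0\in\cA(\theta)$ and $F(h)\in\cA(h)$ for all $h\in\cB(\theta,5R)$.
\end{itemize}
This covers convex minimization, where $\cA=\partial G$, and convex-concave saddle
points. For $K\subset\dR^d$, we denote by $\cA^{-1}(K)$ the set of points $h$ such
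that $\cA(h)$ meets $K$. The conditioning enters our bounds through
$$
\kappa=2+\frac L\sigma \qquad\text{and}\qquad N_0=d^2\log^2(d\kappa).
$$

\begin{rem}
If $F=\nabla G$ and the eigenvalues of the Hessian are at most $M$, one can take
$L=5MR$. Moreover, $\sigma$ is only an upper bound. For a target accuracy
$\varepsilon$ on $G$, it can be replaced by $\max(\sigma,\varepsilon/R)$, so that
nothing degenerates when the noise vanishes.
\end{rem}

\section{Stochastic Newton-type algorithm}\label{secalgo}

Fix a horizon $N$ and let $\gamma=1/(100\sqrt N)$, $\alpha=1/36$ and $S_0=I_d$.
For $0\le n<N$, write $\|z\|_n^2=z^TS_n^{-1}z$. We make four calls at $\theta_n$,
with answers $Z_n^1,\dots,Z_n^4$, and we set
$$
\rho_n=\sigma+\max\bigl(\|Z_n^3\|_n,\|Z_n^4\|_n\bigr),\qquad
U_n=\frac{Z_n^1}{\rho_n},\qquad W_n=\frac{Z_n^2}{\rho_n}.
$$
With $e_n=\alpha\gamma\|U_n\|_n\|W_n\|_n$, the recursion is
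\begin{align}
\theta_{n+1}&=\theta_n-\gamma R\,S_n^{-1}U_n,\label{algo1}\\
S_{n+1}&=S_n+\frac{\alpha\gamma}{2}\bigl(U_nW_n^T+W_nU_n^T\bigr)
\mathbf 1_{\{e_n\le1/2\}}.\label{algo2}
\end{align}
The estimate is the weighted average
$$
\ov\theta_N=\sum_{n=0}^{N-1}w_n\theta_n
\qquad\text{where}\qquad
w_n=\rho_n^{-1}\Big/\sum_{k=0}^{N-1}\rho_k^{-1}.
$$
The indicator in \eqref{algo2} ensures that $S_{n+1}\succeq S_n/2$, so that $S_n$
is always positive definite. Since
$$
2(UW^T+WU^T)=(U+W)(U+W)^T-(U-W)(U-W)^T,
$$
the inverse of $S_{n+1}$ follows from that of $S_n$ by two applications of
Riccati's formula. Each iteration thus takes $O(d^2)$ operations and memory, and
it involves no projection. Unlike the matrix of \cite{BGP}, $S_n$ is not an
estimate of a Hessian, which need not exist. It is a metric in which the mean field
is, most of the time, no larger than the noise.

\section{Main results}\label{secmain}

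We begin with the rate of convergence of the algorithm.

\begin{thm}\label{T1}
Suppose that \textbf{(A1)} and \textbf{(A2)} hold and that $N\ge CN_0$. Then, with
probability at least $3/4$,
\begin{equation}\label{rate}
\sum_{n=0}^{N-1}w_n\langle F(\theta_n),\theta_n-\theta\rangle
\le\frac{C\sigma R}{\sqrt N}.
\end{equation}
On this event, if $F$ is a subgradient of a convex function $G$,
$$
G(\ov\theta_N)-G(\theta)\le\frac{C\sigma R}{\sqrt N}.
$$
\end{thm}

\noindent
Restarting the algorithm gives bounds on the parameter, at any level of confidence.

\begin{thm}\label{T2}
Suppose that \textbf{(A1)} and \eqref{strong} hold. Let $0<\varepsilon<R$,
$0<\delta<1$ and $J=\lceil\log_2(R/\varepsilon)\rceil$. A restarted version of the
algorithm makes at most
$$
C\,\frac{\sigma^2}{\mu^2\varepsilon^2}\log\frac2\delta+CN_0J\log\frac{2J}\delta
$$
calls and returns $\wh\theta$ with
$\dP(\|\wh\theta-\theta\|\le\varepsilon)\ge1-\delta$.
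\end{thm}

\begin{thm}\label{T3}
Suppose that \textbf{(A1)} and \textbf{(A3)} hold. Let $0<\varepsilon\le L$,
$0<r<R$, $0<\delta<1$ and $J=\lceil\log_2(R/r)\rceil$. A restarted and regularized
version of the algorithm makes at most
$$
CJ\Bigl(\frac{\sigma^2J^2}{\varepsilon^2}+N_0\Bigr)\log\frac{2J}\delta
$$
calls and returns $\wh\theta$ such that, with probability at least $1-\delta$,
$$
\dist\bigl(\wh\theta,\cA^{-1}(\cB(0,\varepsilon))\bigr)\le r .
$$
\end{thm}

\begin{proof}
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section \ref{secrates}.
\end{proof}

\begin{rem}
Up to logarithms, Theorem \ref{T3} says that $n\ge d^2$ calls solve the equation
$0\in\cA(h)$ up to a perturbation of size $\sigma/\sqrt n$, without any knowledge
of the curvature. The displacement of the solution under such perturbations is the
local benchmark proposed in \cite{CDLZ}. For convex functions, a bound of this kind
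with $\sigma+L$ in place of $\sigma$ is given in \cite{DD}.
\end{rem}

We now identify the perturbation exactly. Suppose that $Z=f(h,\zeta)$, where the
observations $\zeta_1,\zeta_2,\dots$ are independent copies of $\zeta$, and that
each observation can be evaluated at two points. Let $\xi(h,\zeta)=f(h,\zeta)-F(h)$,
let $\Gamma$ be the covariance matrix of $\xi(\theta,\zeta)$, and let
$\ov\xi_n=n^{-1}\sum_{k=1}^n\xi(\theta,\zeta_k)$.
\begin{itemize}
\item[\textbf{(A4)}] There are unknown $a,K,r_0>0$ such that
\begin{align*}
\dE\bigl[\|\xi(h,\zeta)-\xi(\theta,\zeta)\|^2\bigr]&\le K\|h-\theta\|^a
&&\text{if }\|h-\theta\|\le r_0,\\
\|h-\theta\|&\le K\|v\|^a &&\text{if }v\in\cA(h)\text{ and }\|v\|\le r_0 .
\end{align*}
\end{itemize}

\begin{thm}\label{T4}
Suppose that \textbf{(A1)}, \textbf{(A3)} and \textbf{(A4)} hold. There are
estimates $\wh\theta_n$, computed in one pass over $\zeta_1,\dots,\zeta_n$ with
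memory $O(d^2+d\log n)$, and numbers $\varepsilon_n=o(n^{-1/2})$, such that with
probability tending to one
\begin{equation}\label{repr}
\dist\bigl(\wh\theta_n,\cA^{-1}(\cB(-\ov\xi_n,\varepsilon_n))\bigr)\le n^{-\log n}.
\end{equation}
Moreover, let $B_n$ be matrices whose norms grow at most polynomially, and let
$\Psi$ be a continuous map such that, for all $M>0$,
\begin{equation}\label{Psi}
\lim_{n\to\infty}\sup\bigl\{\|B_n(h-\theta)-\Psi(\sqrt n\,v)\| :
v\in\cA(h),\ \sqrt n\|v\|\le M\bigr\}=0 .
\end{equation}
Then $B_n(\wh\theta_n-\theta)$ converges in distribution to $\Psi(\cN(0,\Gamma))$.
In particular, if $\cA$ is single-valued and differentiable at $\theta$, with an
invertible Jacobian $H$,
\begin{equation}\label{clt}
\sqrt n\,(\wh\theta_n-\theta)\cvl\cN\bigl(0,H^{-1}\Gamma(H^{-1})^T\bigr).
\end{equation}
\end{thm}

\begin{proof}
See Section \ref{secan}.
\end{proof}

\noindent
The last two results concern horizons shorter than $N_0$. The upper bound uses
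another method, based on barycenters, for which we only count the calls.

\begin{thm}\label{T5}
Suppose that \textbf{(A1)} and \textbf{(A2)} hold. Let $0<\varepsilon\le\sigma R$
and $\Lambda=\log(d\kappa\sigma R/\varepsilon)$. With at most
$$
C\Lambda^2\Bigl(\frac{\sigma^2R^2}{\varepsilon^2}+\frac{d\sigma R}{\varepsilon}\Bigr)
$$
calls, one can find points $h_1,\dots,h_T$ in $\cB(\theta,3R)$ such that, with
probability at least $3/4$, the average of $\langle F(h_t),h_t-\theta\rangle$ is at
most $C\varepsilon$.
\end{thm}

\begin{thm}\label{T6}
Let $d$ be large enough, $\theta_0=0$, $\sigma=R=1$ and $L=8d$. Consider any
algorithm, possibly randomized, which makes $n$ calls and returns $\wh\theta$.
\begin{itemize}
\item[(i)] If $d\le n\le d^{3/2}$, there is a problem satisfying \textbf{(A1)} and
\eqref{strong} with $\mu=c\,(d/(n\log d))^{3/2}$, for which
$$
\dP\bigl(\|\wh\theta-\theta\|\ge1/20\bigr)\ge1/2 .
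$$
\item[(ii)] If $d\le n\le d^{6/5}$, there is a problem satisfying \textbf{(A1)},
where $F$ is a subgradient of a convex function $G$ with minimizer $\theta$, for
which
$$
\dP\Bigl(G(\wh\theta)-G(\theta)\ge\frac{c}{(\log d)^5}\Bigl(\frac dn\Bigr)^4\Bigr)
\ge1/2 .
$$
\end{itemize}
In both cases the noise is Gaussian and its law does not depend on $h$.
\end{thm}

\begin{proof}
See Section \ref{secrates} for Theorem \ref{T5} and Section \ref{seclower} for
Theorem \ref{T6}.
\end{proof}

\begin{rem}
Take $n=d^b$ with $b>1$. Up to logarithms, the statistical term is $d^{3(b-1)}$ in
case (i) and $d^{8(b-1)}$ in case (ii). It is smaller than $n$ by a power of $d$
when $b<3/2$, respectively $b<8/7$. Therefore, even if extra logarithmic factors
are allowed, the exponent $2$ of $d$ in $N_0$ cannot be lowered below $3/2$ in
Theorem \ref{T2}, nor below $8/7$ for convex minimization. This rules out
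\eqref{question}. We do not know the exact exponents.
\end{rem}

\section{Examples}\label{secex}

\subsection{Logistic regression}
Let $\zeta=(\Phi,Y)$ with $\Phi\in\dR^d$ and $Y\in\{0,1\}$, and let
$f(h,\zeta)=(\pi(h^T\Phi)-Y)\Phi$ where $\pi(x)=e^x/(1+e^x)$. Assumption
\textbf{(A1)} holds with $\sigma^2=L^2=\dE[\|\Phi\|^2]$. With one observation per
call, Theorem \ref{T1} then gives the same bound as the gradient algorithm. The gain
appears when a fast stream is processed by blocks, since averaging $b$ observations
divides $\sigma$ by $\sqrt b$ and leaves $L$ unchanged. Given $n\ge4N$ observations,
where $N=\lceil Cd^2\log^2(3dn)\rceil$, take $b=\lfloor n/(4N)\rfloor$. Then, with
probability at least $3/4$,
$$
G(\ov\theta_N)-G(\theta)\le\frac{CLR}{\sqrt n}.
$$
Only $O(d^2\log^2(3dn))$ sequential updates are made, and the total cost is
$O(nd+d^2N)$. The same holds for any convex loss whose subgradients have second
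moment at most $L^2$, such as the hinge and quantile losses. For comparison, the
parallel method of \cite{Resque} reaches this accuracy with about $(dn)^{1/3}$
updates.

Suppose now that the model is well specified, that $H=\nabla^2G(\theta)$ is positive
definite, and that $\dE[\|\Phi\|^{2+a}]<\infty$ for some $0<a\le1$. The first part of
\textbf{(A4)} follows from $|\pi(x)-\pi(y)|^2\le|x-y|^a$. The second one holds because
$\langle\nabla G(h),h-\theta\rangle$ is at least a positive multiple of
$\min(\|h-\theta\|,\|h-\theta\|^2)$. As $\Gamma=H$, the limit in \eqref{clt} is the
efficient law $\cN(0,H^{-1})$ of \cite{BGP}.

\subsection{Singular and constrained problems}
Theorem \ref{T4} requires neither a nonsingular Hessian nor the strict
complementarity assumed in \cite{DR,DDJ}. For instance, let $d=1$ and $\theta=0$.
If $F(h)=h^3$, then \eqref{Psi} holds with $B_n=n^{1/6}$ and $\Psi(v)=v^{1/3}$. If
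$G(h)=h^2/2+\max(-h,0)$, an exact penalty for the constraint $h\ge0$ with a zero
multiplier, then \eqref{Psi} holds with $B_n=\sqrt n$ and $\Psi(v)=\max(v,0)$. The
same procedure handles both cases. In general, the weight of an exact penalty enters
our bounds only through $\log\kappa$.

\section{Proofs of the rates of convergence}\label{secrates}

\subsection{Two technical lemmas}
Until the end of the proof of Theorem \ref{T1}, we rescale the parameter so that
$R=1$. Let $\dE_n$ be the expectation given the calls made before iteration $n$, and
set
\begin{gather*}
\Delta_n=\theta_n-\theta,\qquad V_n=\Delta_n^TS_n\Delta_n,\qquad P_n=S_n^{-1},\\
s_n=\sigma+\|F(\theta_n)\|_n,\qquad u_n=\langle F(\theta_n),\Delta_n\rangle,\qquad
q_n=\gamma^2\|U_n\|_n^2+e_n^2 .
\end{gather*}
Let $\chi_n$ be the indicator of the event $\{V_n\le4,\ P_n\preceq2I_d\}$. On this
event $\|\Delta_n\|^2\le8$, so that the assumptions apply at $\theta_n$, and
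$0\le u_n\le2s_n$. In particular, we only use \textbf{(A1)} and \textbf{(A2)} on
$\cB(\theta,3R)$.

\begin{lem}\label{L1}
On the event $\chi_n=1$,
$$
\dE_n\Bigl[\frac{s_n}{\rho_n}\Bigr]\ge\frac13,\qquad
\dE_n\Bigl[\frac{s_n^4}{\rho_n^4}\Bigr]\le36,\qquad
\dE_n[q_n]\le13\gamma^2 .
$$
\end{lem}

\begin{proof}
Let $m_i=\|Z_n^i-F(\theta_n)\|_n$. These variables are conditionally independent and
$\dE_n[m_i^2]\le2\sigma^2$. We have $\rho_n\le s_n+\max(m_3,m_4)$, hence
$\dE_n[\rho_n]\le s_n+2\sigma\le3s_n$, and Jensen's inequality gives the first bound.
Next, $s_n\le\rho_n+\min(m_3,m_4)$ and $\rho_n\ge\sigma$, so that
$s_n/\rho_n\le1+\sqrt{m_3m_4}/\sigma$. By Minkowski's inequality, the fourth moment
of this ratio is at most $(1+\sqrt2)^4\le36$. Finally,
$\dE_n[\|Z_n^i\|_n^2]\le2s_n^2$, and $Z_n^1,Z_n^2,\rho_n$ are conditionally
independent. Thus $\dE_n[\|U_n\|_n^2]\le12$ and
$\dE_n[e_n^2]\le144\alpha^2\gamma^2\le\gamma^2$.
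\end{proof}

\noindent
The first-order variations of $V_n$, $\log\det S_n$ and $P_n$ are described by
\begin{gather*}
X_n=-2\gamma\langle U_n,\Delta_n\rangle
+\alpha\gamma\langle U_n,\Delta_n\rangle\langle W_n,\Delta_n\rangle,\\
D_n=\frac{\alpha\gamma}2P_n^{1/2}(U_nW_n^T+W_nU_n^T)P_n^{1/2},\qquad
Y_n=P_n^{1/2}D_nP_n^{1/2}.
\end{gather*}

\begin{lem}\label{L2}
On the event $\chi_n=1$, we have $X_n^2+\|Y_n\|_F^2+(\tr D_n)^2\le37q_n$ and
\begin{equation}\label{drift}
\dE_n[X_n]\le-\frac{\gamma u_n}{3s_n},\qquad \dE_n[Y_n]\succeq0,\qquad
\dE_n[\tr D_n]\ge\frac{\alpha\gamma}9\,\frac{\|F(\theta_n)\|_n^2}{s_n^2}.
\end{equation}
If in addition $e_n\le1/2$, then
\begin{align}
V_{n+1}&\le V_n+X_n+4q_n,\label{stepV}\\
P_{n+1}&\preceq P_n-Y_n+4q_nI_d,\label{stepP}\\
\log\det S_{n+1}&\ge\log\det S_n+\tr D_n-q_n .\label{stepS}
\end{align}
\end{lem}

\begin{proof}
Write $p=\|U_n\|_n$. We have $|\langle z,\Delta_n\rangle|\le2\|z\|_n$ for all $z$,
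so that $|X_n|\le4\gamma p+4e_n$. Moreover, $\|D_n\|_F\le e_n$, $|\tr D_n|\le e_n$
and $\|Y_n\|_F\le2e_n$. The first claim follows.

Given the past and $\rho_n$, the means of $U_n$ and $U_nW_n^T$ are
$F(\theta_n)/\rho_n$ and $F(\theta_n)F(\theta_n)^T/\rho_n^2$. Together with Lemma
\ref{L1}, this gives the last two bounds in \eqref{drift}. Since
$0\le u_n\le2s_n$, it also gives
$$
\dE_n[X_n]=-2\gamma\frac{u_n}{s_n}\dE_n\Bigl[\frac{s_n}{\rho_n}\Bigr]
+\alpha\gamma\frac{u_n^2}{s_n^2}\dE_n\Bigl[\frac{s_n^2}{\rho_n^2}\Bigr]
\le\gamma\frac{u_n}{s_n}\Bigl(-\frac23+12\alpha\Bigr)=-\frac{\gamma u_n}{3s_n}.
$$
Suppose that $e_n\le1/2$. By \eqref{algo1} and \eqref{algo2},
\begin{align*}
V_{n+1}&=V_n-2\gamma\langle U_n,\Delta_n\rangle+\gamma^2p^2
+\alpha\gamma\bigl(\langle U_n,\Delta_n\rangle-\gamma p^2\bigr)
\bigl(\langle W_n,\Delta_n\rangle-\gamma U_n^TP_nW_n\bigr)\\
&\le V_n+X_n+\gamma^2p^2+4\gamma pe_n+\gamma^2p^2e_n,
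\end{align*}
which implies \eqref{stepV}. Finally, $S_{n+1}=S_n^{1/2}(I_d+D_n)S_n^{1/2}$. For
$|x|\le1/2$, we have $(1+x)^{-1}\le1-x+2x^2$ and $\log(1+x)\ge x-x^2$. Applied to the
eigenvalues of $D_n$, these inequalities yield \eqref{stepP} and \eqref{stepS}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Consider the vector $\Xi_n=(X_n,Y_n,\tr D_n,\gamma u_n/\rho_n,\gamma\sigma/\rho_n)$,
with the Frobenius norm on its matrix component. By the two lemmas,
$\dE_n[\|\Xi_n\|^2]\le(37\cdot13+24+1)\gamma^2=506\gamma^2$ when $\chi_n=1$. Hence
$$
M_n=\sum_{k=0}^{n-1}\chi_k\bigl(\Xi_k-\dE_k[\Xi_k]\bigr)
$$
is a square-integrable martingale. Let $\Omega$ be the event on which
$$
\max_{n\le N}\|M_n\|\le\frac12,\qquad
\sum_{n=0}^{N-1}\chi_nq_n\le\frac18,\qquad
\sum_{n=0}^{N-1}\chi_n\|U_n\|\,\|W_n\|\le100N\kappa^2 .
$$
Each term of the last sum has expectation at most $(L^2+\sigma^2)/\sigma^2\le\kappa^2$.
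As $\gamma^2N=10^{-4}$, the inequalities of Doob and Markov give
$$
\dP(\Omega^c)\le(4\cdot506+8\cdot13)\,10^{-4}+10^{-2}<\frac14 .
$$
We work on $\Omega$ from now on.

We first show that $\chi_n=1$ for all $n\le N$. This is true for $n=0$. If it is true
up to some $n<N$, then $e_k^2\le q_k\le1/8$ for all $k\le n$. Summing \eqref{stepV}
and \eqref{stepP} and using \eqref{drift}, we get
$$
V_{n+1}+\frac\gamma3\sum_{k=0}^n\frac{u_k}{s_k}\le1+\frac12+\frac12
\qquad\text{and}\qquad P_{n+1}\preceq2I_d ,
$$
so that $\chi_{n+1}=1$. We also obtain $\gamma\sum_{n<N}u_n/s_n\le6$. Since
$\dE_n[s_n/\rho_n]\le\sqrt6$, the fourth component of $M_N$ then shows that
\begin{equation}\label{num}
\gamma\sum_{n=0}^{N-1}\frac{u_n}{\rho_n}\le6\sqrt6+\frac12\le16 .
\end{equation}

It remains to bound the sum of the $\rho_n^{-1}$ from below. The largest eigenvalue of
$S_N$ is at most $1+100\alpha\gamma N\kappa^2\le(N\kappa)^2$. Summing \eqref{stepS}
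therefore gives
$$
\frac{\alpha\gamma}9\sum_{n=0}^{N-1}\frac{\|F(\theta_n)\|_n^2}{s_n^2}
\le1+\log\det S_N\le1+2d\log(N\kappa).
$$
The function $x\mapsto\sqrt x/\log(x\kappa)$ increases for $x\ge e^2$. Hence
$\sqrt N/(d\log(N\kappa))$ is as large as we wish when $N\ge CN_0$ with $C$ large, and
the sum above is then at most $N/8$. Its terms exceed $1/4$ whenever
$\|F(\theta_n)\|_n>\sigma$. Consequently, at least $N/2$ indices satisfy
$s_n\le2\sigma$, and for those $\dE_n[\sigma/\rho_n]\ge1/6$. By the last component of
$M_N$, increasing $C$ if necessary,
\begin{equation}\label{den}
\gamma\sum_{n=0}^{N-1}\frac\sigma{\rho_n}\ge\frac{\gamma N}{12}-\frac12
\ge\frac{\gamma N}{24}.
\end{equation}
Dividing \eqref{num} by \eqref{den} proves \eqref{rate}. In the convex case,
$G(\theta_n)-G(\theta)\le u_n$, and Jensen's inequality concludes. \qed

\subsection{Proof of Theorem \ref{T2}}
We recall the median selection \cite{NY}. Suppose that each of $m$ independent random
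points lies within $a/3$ of a target with probability at least $3/4$. By Hoeffding's
inequality, more than half of them do so with probability at least $1-e^{-m/8}$. In
that case, some point is within $2a/3$ of more than half of the points, and any such
point is within $a$ of the target.

Under \eqref{strong}, the bound \eqref{rate} and Jensen's inequality give
$\mu\|\ov\theta_N-\theta\|^2\le C\sigma R/\sqrt N$. This implies
$\|\ov\theta_N-\theta\|\le R/6$ as soon as $N\ge C\sigma^2/(\mu R)^2$. Applying the
median selection to independent runs, we obtain a \emph{halving step}. It makes at most
\begin{equation}\label{halving}
C\Bigl(\frac{\sigma^2}{\mu^2R^2}+N_0\Bigr)\log\frac2\delta
\end{equation}
calls and returns a point of $\cB(\theta,R/2)$ with probability at least $1-\delta$.
It only needs the assumptions on $\cB(\theta,3R)$.

We chain $J$ halving steps. Step $j=0,\dots,J-1$ uses the radius
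$R2^{-j}\ge\varepsilon2^{J-j-1}$ and the failure probability $\delta/(2(J-j)^2)$.
These probabilities sum to less than $\delta$. Since $\sum_{i\ge1}4^{-i}\log(4i^2)$
is finite, the sum of the costs \eqref{halving} is as announced. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $\eta=\varepsilon/(2J)$, $R_j=R2^{-j}$ and $\lambda_j=\eta/R_j$. Starting from
$c_0=\theta_0$, $\cA_{-1}=\cA$ and $z_{-1}=\theta$, define
$$
\cA_j(h)=\cA_{j-1}(h)+\lambda_j(h-c_j).
$$
By Minty's theorem, this strongly monotone maximal operator has a unique zero $z_j$.
We can make calls to the field
$F_j(h)=F(h)+\sum_{i\le j}\lambda_i(h-c_i)\in\cA_j(h)$ with the same noise as for $F$.
Let $c_{j+1}$ be the output of a halving step for $F_j$, started at $c_j$, with radius
$R_j$, constants $\mu=\lambda_j$ and $4L$, and failure probability $\delta/J$.

Suppose that $\|c_i-z_{i-1}\|\le R_i$ for all $i\le j$, as is the case for $j=0$. We
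have $\lambda_i(c_i-z_i)\in\cA_{i-1}(z_i)$ and $0\in\cA_{i-1}(z_{i-1})$. Monotonicity
gives $\langle c_i-z_i,z_i-z_{i-1}\rangle\ge0$, hence
$$
\|c_i-z_i\|^2+\|z_i-z_{i-1}\|^2\le R_i^2 .
$$
It follows that $\|z_j-\theta\|\le2R$ and that $\|z_j-c_i\|\le2R_i$ for $i\le j$. The
ball $\cB(z_j,3R_j)$ is thus contained in $\cB(\theta,5R)$. On this ball,
$\|F_j\|\le L+5\eta J\le4L$, and $F_j$ satisfies \eqref{strong} at $z_j$ with
$\mu=\lambda_j$. Therefore $\|c_{j+1}-z_j\|\le R_{j+1}$ with conditional probability at
least $1-\delta/J$.

If all $J$ steps succeed, $\wh\theta=c_J$ is within $r$ of $z_{J-1}$. Moreover,
$\cA(z_{J-1})$ contains $\sum_{i<J}\lambda_i(c_i-z_{J-1})$, whose norm is at most
$2\eta J=\varepsilon$. As $\lambda_jR_j=\eta$, the number of calls follows from
\eqref{halving}. \qed

\subsection{Proof of Theorem \ref{T5}}
We use two classical facts. First, a centered real log-concave variable $X$ with
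standard deviation $s$ satisfies $\dP(X\ge0)\ge1/e$, has a density bounded by $1/s$,
and satisfies $\dP(|X|>ts)\le e^{1-t}$ \cite[Section 5]{LV}. Hence
$\dP(X>s/10)\ge1/4$, and $\log\dE[e^X]\le Cs^2$ if $s\le1/2$. Second, a density which
is the product of $e^{-d\|h\|^2/2}$ and a log-concave function has covariance at most
$I_d/d$ \cite{BL}. This applies to its exponential tilts as well, so that its centered
Laplace transform at $z$ is at most $e^{\|z\|^2/(2d)}$.

Rescale so that $\sigma=R=1$, and set
$$
\omega^2=\max(\varepsilon,1/d),\qquad \gamma=\frac\varepsilon{12\omega^2},\qquad
T=\Bigl\lceil\frac{\Lambda d\omega^2}{\varepsilon^2}\Bigr\rceil .
$$
We maintain a weight function, initially $e^{-d\|h-\theta_0\|^2/2}$ on
$\cB(\theta_0,2)$ and zero elsewhere. At each round, let $x$ and $\Sigma$ be the mean
and covariance of the normalized weight, and write $\|z\|_\Sigma^2=z^T\Sigma z$.
Compute an estimate $\wh F$ of $F(x)$ with Euclidean error at most $1/100$, and proceed
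as follows.
\begin{itemize}
\item If $\|\wh F\|_\Sigma\ge2\omega$, compute an estimate $\widetilde F$ with error at
most $\omega/100$, and set the weight to zero where
$\langle\widetilde F,h-x\rangle>\omega/10$. We call this a cut.
\item Otherwise, record $x$ as the next point $h_t$, make a new call $Z_t$ at $h_t$,
and multiply the weight by $\exp(-\gamma\langle Z_t,h-h_t\rangle)$.
\end{itemize}
We stop when $T$ points are recorded, or give up after $C_1d\Lambda$ cuts. By averaging
and median selection, an estimate with error $a\le1$ takes $O(\Lambda/a^2)$ calls, and
all the estimates are correct with probability at least $0.99$. The total number of
calls is $O(\Lambda T+d\Lambda^2/\omega^2)$, as required. Let $\xi_t=Z_t-F(h_t)$. By
the inequalities of Markov and Doob, with probability at least $0.9$, we have
$\sum_t\|\xi_t\|^2\le20T$, and all partial sums of $\langle\xi_t,h_t-\theta\rangle$
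are at most $15\sqrt T$ in absolute value. We work on these two events.

Since $\Sigma\preceq I_d/d$, a cut has $\|\widetilde F\|_\Sigma\ge\omega$, so that it
multiplies the total mass by at most $3/4$. By \textbf{(A2)}, it removes no point of
$\cB(\theta,\varrho)$, where $\varrho=\omega/(20\kappa)$. In the other rounds,
$\|F(h_t)\|_\Sigma\le3\omega$ and $6\gamma\omega\le1/2$. By the Cauchy--Schwarz
inequality and the two facts above, such a round multiplies the mass by at most
$\exp(C\gamma^2\omega^2+\gamma^2\|\xi_t\|^2/d)$. On the other hand, by Jensen's
inequality, the mean of the final weight over $\cB(\theta,\varrho)$ is at least
$\exp(-2d+\gamma\sum_t\langle Z_t,h_t-\theta\rangle)$. If $K$ is the number of cuts,
comparing the two estimates of the mass gives
$$
\gamma\sum_t\langle F(h_t),h_t-\theta\rangle+K\log\frac43
\le d\log\frac2\varrho+2d+C\gamma^2\omega^2T+15\gamma\sqrt T\le Cd\Lambda,
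$$
where $C$ does not depend on $C_1$. The sum on the left is nonnegative, so that we
never give up if $C_1$ is large. Dividing by $\gamma T\ge d\Lambda/(12\varepsilon)$
completes the proof. \qed

\section{Proof of the asymptotic normality result}\label{secan}

We first check that $\cA+e$ has a zero within $K(2\|e\|)^a$ of $\theta$ whenever
$\|e\|\le r_0/2$. For $\lambda>0$, let $z_\lambda$ solve
$-e-\lambda(z_\lambda-\theta)\in\cA(z_\lambda)$. Monotonicity gives
$\lambda\|z_\lambda-\theta\|\le\|e\|$, so that $\|z_\lambda-\theta\|\le K(2\|e\|)^a$ by
\textbf{(A4)}. Since the graph of $\cA$ is closed, any limit point of $z_\lambda$ as
$\lambda\to0$ is the required zero.

Let $R_n=\exp(-(\log n)^{1/2})$ and $\sigma_n=\exp(-(\log n)^{1/3})$. For $n$ large,
the stream is divided into three consecutive blocks of deterministic sizes
$n_1,n_2,n_3$.

On the first block, we apply Theorem \ref{T3} with $\varepsilon=r=n^{-1/4}$ and
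$\delta=1/n$. This takes $n_1=o(n)$ observations. With probability tending to one, the
output $x$ satisfies $\|x-\theta\|\le n^{-1/4}+Kn^{-a/4}=o(R_n)$.

On the second block, we compute the average $\ov Z$ of the $f(x,\zeta_k)$. The third
block will have size $n_3=o(n)$, so that $n_2\sim n$. Let $e=\ov Z-F(x)$. Given $x$,
the difference between $e$ and the average of the $\xi(\theta,\zeta_k)$ over this block
has second moment at most $K\|x-\theta\|^a/n_2$. The other two blocks change the latter
average by $o_{\dP}(n^{-1/2})$. Hence
\begin{equation}\label{anchor}
e=\ov\xi_n+o_{\dP}(n^{-1/2}).
\end{equation}

On the third block, a call at $h$ is answered by $f(h,\zeta_k)-f(x,\zeta_k)+\ov Z$.
Given the first two blocks, its mean is $F(h)+e$. With probability tending to one, the
operator $\cA+e$ has a zero $\theta'$ such that $\|x-\theta'\|\le R_n$ and
$\cB(\theta',5R_n)\subset\cB(\theta,6R_n)$. On this ball, the mean is bounded by $L+1$
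and the variance by $4K(6R_n)^a\le\sigma_n^2$. We apply Theorem \ref{T3} from $x$, with
the constants $R_n,\sigma_n,L+1$ and
$$
\varepsilon=(\sigma_n/n)^{1/2},\qquad r=n^{-\log n},\qquad \delta=1/n .
$$
The number of calls is at most $n\sigma_n$ times a power of $\log n$, which is indeed
$o(n)$. With probability tending to one, the output $\wh\theta_n$ is within $r$ of
$\cA^{-1}(\cB(-e,\varepsilon))$. Together with \eqref{anchor}, this proves \eqref{repr}.
Besides one matrix, we only store $O(\log n)$ vectors for the median selections.

Under \eqref{Psi}, it follows from \eqref{repr} that
$B_n(\wh\theta_n-\theta)=\Psi(-\sqrt n\,\ov\xi_n)+o_{\dP}(1)$, and the central limit
theorem gives the limit law. Finally, in the differentiable case, \textbf{(A4)} forces
$h\to\theta$ when $\cA(h)\to0$. A first-order expansion then gives \eqref{Psi} with
$B_n=\sqrt n\,I_d$ and $\Psi(v)=H^{-1}v$, which proves \eqref{clt}. \qed

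\section{Proofs of the lower bounds}\label{seclower}

In both constructions, the function is steep outside a narrow valley, and useful
information is only available inside it. The noise hides the orientation of the valley,
so that each new direction along it costs about $d$ calls. We draw the problem at
random and show that, with probability tending to one as $d\to\infty$, it is admissible
and the algorithm fails. By averaging, we may assume that the algorithm is
deterministic, and some fixed problem then has the required property.

\subsection{The hidden valley}
Let $r=\lceil8n\log(3d)/d\rceil$, and let $k$ be an integer with $r\le k\le d/2$, to be
chosen later. Write $p=d-k$ and $h=(w,y)\in\dR^p\times\dR^k$. Let $A$ be a $p\times k$
matrix with independent $\cN(0,\tau^2)$ entries, where $\tau=(kr)^{-1/2}$. Denote its
rows by $a_i$ and set
$$
\ell_i(h)=d\,w_i-\langle a_i,y\rangle,\qquad 1\le i\le p .
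$$
The noise of each call is $\cN(0,I_k/k)$ on the $y$ coordinates and zero on the others,
so that $\sigma=1$. The solution will be $\theta=(A\beta/d,\beta)$ for some $\beta$ with
$\|\beta\|\le1/2$, so that $\ell_i(\theta)=0$. We shall use the bound
$\dP(\chi^2_m>x)\le2^{m/2}e^{-x/4}$. As $r\ge8\log(3d)$, it shows that the event
$\mathcal E=\{\max_i\|a_i\|\le1\}$ has probability tending to one. On $\mathcal E$, we
have $\|\theta\|\le1$.

Let $B$ be a random vector independent of $A$ and of the noise. Suppose that each call
at $h$ receives a label, determined by $h$, $A$ and $B$, in a fixed set of at most $3d$
elements. For the labels $(i,\pm)$, the mean of the answer is $\pm\nabla\ell_i$. For any
other label, it is a function of the label, $h$ and $B$ only.

\begin{lem}\label{L3}
Let $Y\in\dR^{r\times k}$ and $E\in\dR^{p\times r}$ be measurable functions of $B$, the
$n$ labels and the $n$ answers. For all $\eta>0$,
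$$
\dP\Bigl(\det(YY^T)\ge\eta^{2r},\ \max_{i,j}\bigl|(AY^T-E)_{ij}\bigr|
\le\frac{\tau\eta}4\Bigr)\le e^{-rd/8}.
$$
\end{lem}

\begin{proof}
Fix a sequence of $n$ labels. Consider the experiment in which the answers are produced
from these labels, whatever the calls may be, with the same $A$, $B$ and noise. It
coincides with the true experiment whenever the true labels are the fixed ones.

Let $n_i$ be the number of labels equal to $(i,\pm)$. In the forced experiment,
condition on $B$, on the $n_i$ noisy copies of each row $a_i$, and on the noise of the
other calls. This determines $Y$ and $E$. The rows $a_i$ are then independent and
Gaussian, with covariance $(kr+kn_i)^{-1}I_k$. At most $n/r\le d/8$ rows have $n_i>r$,
so that at least $d/4$ rows have covariance at least $\tau^2I_k/2$. For such a row, if
$\det(YY^T)\ge\eta^{2r}$, the density of $Ya_i$ is at most $(\sqrt\pi\,\tau\eta)^{-r}$.
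It gives mass at most $(2\sqrt\pi)^{-r}\le e^{-r}$ to a cube of side $\tau\eta/2$.
Hence, in the forced experiment, the event has probability at most $e^{-rd/4}$. There
are at most $(3d)^n\le e^{rd/8}$ sequences of labels, and a union bound concludes.
\end{proof}

\subsection{Proof of Theorem \ref{T6}(i)}
Take $k=2r$, $b=1/(2\sqrt k)$, $\eta=b/32$ and
$\varepsilon=\tau\eta/16=2^{-11}r^{-3/2}$. Let $B=\beta$ be uniform on $[0,b]^k$. We say
that $h$ \emph{misses} the index $j$ if $|y_j-\beta_j|>\varepsilon/\sqrt k$. The field
$F(h)$ is given by the first of the following rules which applies.
\begin{enumerate}
\item If $\|h\|>2$, then $F(h)=\varepsilon h$.
\item If $|\ell_i(h)|>\varepsilon$ for some $i$, then
$F(h)=\operatorname{sign}(\ell_i(h))\nabla\ell_i$ for the first such $i$.
\item If $h$ misses some index, then $F(h)$ is the basis vector of the coordinate $y_j$
multiplied by $\sqrt k\operatorname{sign}(y_j-\beta_j)$, for the first missed $j$.
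\item Otherwise, $F(h)=\varepsilon(h-\theta)$.
\end{enumerate}
On $\mathcal E$, we have $\|F\|\le8d$ on $\cB(\theta,5)$. Under the rules (2) and (3),
$\langle F(h),h-\theta\rangle\ge\varepsilon$ and $\|h-\theta\|\le3$. Under the rule (1),
$\langle h,h-\theta\rangle\ge\|h\|^2/2\ge2\|h-\theta\|^2/9$. Hence \eqref{strong} holds
with $\mu=\varepsilon/9\ge c\,(d/(n\log d))^{3/2}$.

For $1\le j\le r+1$, let $t_j$ be the first call to which neither (1) nor (2) applies
and which misses no index smaller than $j$. Let $(w^j,y^j)$ be the point of that call.
We modify the field by setting it to zero at the points which meet this description for
$j=r+1$. This does not affect the run before the answer to the call $t_{r+1}$. The
modified field depends on $\beta$ only through $\beta_1,\dots,\beta_r$. It fits the
setting of Lemma \ref{L3}, the label being the rule used, together with its index and,
for the rule (2), its sign.

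For $j\le r$, let $D_j=y^j_j-\beta_j$ if $t_j\le n$, and $D_j=b$ otherwise. The time
$t_j$ and the point $y^j$ are functions of $A$, the noise and
$\beta_1,\dots,\beta_{j-1}$. Given these, the expectation of $(b/|D_j|)^{1/2}$ is at
most $2\sqrt2$. By successive conditioning and Markov's inequality,
$\prod_{j\le r}|D_j|\ge\eta^r$ with probability at least $1-2^{-r}$.

Suppose that $t_{r+1}\le n$. Define the row $j$ of $Y$ from $y^j-y^{r+1}$, by replacing
its first $j-1$ coordinates by zero and its $j$th coordinate by $D_j$. This moves the
vector by at most $2\varepsilon$. The first $r$ columns of $Y$ form a triangular matrix,
so that $\det(YY^T)\ge\prod_jD_j^2$. Set $E_{ij}=d(w_i^j-w_i^{r+1})$. Since the rule (2)
does not apply to these calls, we have
$|(AY^T-E)_{ij}|\le4\varepsilon=\tau\eta/4$ on $\mathcal E$. Lemma \ref{L3} now shows
that $\dP(t_{r+1}\le n)\to0$.

With probability tending to one, the output is therefore that of the modified run, which
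is independent of $\beta_{r+1},\dots,\beta_{2r}$. A ball of radius $1/20$ in $\dR^r$ has
volume at most $(2\pi e/(400r))^{r/2}$, while $b^r=(8r)^{-r/2}$. Hence the output of the
modified run is within $1/20$ of $\theta$ with probability at most
$(16\pi e/400)^{r/2}$, which tends to zero. \qed

\subsection{Proof of Theorem \ref{T6}(ii)}
Take
$$
m=r+1,\qquad \eta=\frac1{48m^{3/2}},\qquad
k=\Bigl\lceil\frac{16m\log d}{\eta^2}\Bigr\rceil,\qquad \lambda=\frac\tau{48m}.
$$
As $n\le d^{6/5}$, we have $k\le d/2$ for $d$ large. Let $B=(v_1,\dots,v_m)$ consist of
independent $\cN(0,I_k/k)$ vectors, and define
\begin{gather*}
\varphi_j(h)=\lambda\bigl(6\eta(2m-j)-\langle v_j,y\rangle\bigr),\\
G(h)=\max\Bigl\{\max_{i\le p}|\ell_i(h)|,\ 8d(\|h\|-1),\ \max_{j\le m}\varphi_j(h)\Bigr\}.
\end{gather*}
The label of a call is the first function attaining the maximum, in a fixed ordering of
the $\pm\ell_i$, the radial term and the $\varphi_j$. The field $F$ is the gradient of
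that function, which is a subgradient of $G$.

Since $m/k\to0$, the singular values of the matrix $(v_1,\dots,v_m)$ lie in $[1/2,2]$
with probability tending to one. We work on this event and on $\mathcal E$. The function
$G$ is then $8d$-Lipschitz and nonnegative, and the radial term is the only maximizer
when $\|h\|>2$. There is a vector $\beta$ with $\langle v_j,\beta\rangle=12\eta m$ for all
$j$ and $\|\beta\|\le24\eta m^{3/2}=1/2$. It gives $G(\theta)=0$, so that the problem is
admissible.

For $1\le j\le m$, let \emph{run $j$} be the run of the algorithm, with the same noise,
when $\varphi_j,\dots,\varphi_m$ are removed from the maximum. We count its output as an
additional point. Run $j$ is independent of $v_j,\dots,v_m$. Consider the following
property:
\begin{itemize}
\item[$(\ast)$] for all $j\le l\le m$ and every set of at most $m$ points of run $j$, the
projection of $v_l$ on the span of their $y$ components has norm at most $\eta$.
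\end{itemize}
It fails with probability at most $m^2(n+1)^m2^{m/2}e^{-k\eta^2/4}$, which tends to zero.
We assume from now on that it holds.

Let $t_j$ be the first call of the true run whose label is one of
$\varphi_j,\dots,\varphi_m$, and let $h^j=(w^j,y^j)$ be its point. The true run and run
$j$ agree up to and including this point. Suppose that $t_m\le n$. Then $\|h^j\|\le2$ for
all $j$, and $(\ast)$ gives $|\langle v_l,y^j\rangle|\le2\eta$ for $l\ge j$. Consequently
$\varphi_j(h^j)>\varphi_l(h^j)$ for $l>j$, and the label of the call $t_j$ is
$\varphi_j$. This has two consequences. On the one hand,
$$
\max_i|\ell_i(h^j)|\le\varphi_j(h^j)\le12\lambda\eta m=\frac{\tau\eta}4 .
$$
On the other hand, for $j<m$, the inequality
$\varphi_{j+1}(h^{j+1})\ge\varphi_j(h^{j+1})$ gives $\langle v_j,y^{j+1}\rangle\ge4\eta$.
The points $h^1,\dots,h^j$ all belong to run $j$. By $(\ast)$, the projection of $y^{j+1}$
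on the span of $y^1,\dots,y^j$ contributes at most $2\eta$ to this scalar product. As
$\|v_j\|\le2$, the distance from $y^{j+1}$ to this span is at least $\eta$. The matrix $Y$
with rows $y^2,\dots,y^m$ therefore satisfies $\det(YY^T)\ge\eta^{2r}$. Lemma \ref{L3},
applied with $E_{ij}=d\,w_i^{j+1}$, shows that $\dP(t_m\le n)\to0$.

When $t_m>n$, the output $\wh\theta$ is that of run $m$. If $\|\wh\theta\|>2$, then
$G(\wh\theta)\ge8d$. Otherwise, $(\ast)$ gives
$$
G(\wh\theta)\ge\varphi_m(\wh\theta)\ge4\lambda\eta m=\frac{\tau\eta}{12}
\ge\frac c{m^4\sqrt{\log d}} .
$$
Since $m\le Cn\log(d)/d$, the proof is complete. \qed

\end{document}
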